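\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathcal C}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\suchthat}{\ : \ }

\begin{document}

\title{Smoothing cubical manifolds of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a manifold of codimension two made of faces of the cubic lattice in $\R^n$ is locally flat, and so can be smoothed by a small ambient isotopy. This was conjectured by D\'iaz, Hinojosa, Valdez and Verjovsky. The transverse field of planes which their conjecture also predicts need not exist. Conversely, every closed smooth submanifold of $\R^n$, of any codimension and with any normal bundle, is isotopic to a union of faces of the lattice.
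\end{abstract}

\maketitle

\section{Introduction}
A \emph{cubical manifold} in $\R^n$ is a manifold which is a union of faces of the standard lattice of unit cubes. The subject goes back to a question of Novikov, see \cite{DSS} and \cite{Funar}. In codimension two it provides a discrete model for high-dimensional knots: Boege, Hinojosa and Verjovsky \cite{BHV} proved that a closed smooth submanifold of codimension two with trivial normal bundle is isotopic to a cubical one. The way back is less clear, because a PL submanifold of codimension two can be locally knotted. D\'iaz, Hinojosa, Valdez and Verjovsky listed the vertex stars of cubical surfaces in $\R^4$ and showed that they are unknotted. They conjectured \cite[end of \S2]{DHVV} that in every dimension a closed oriented cubical manifold of codimension two can be moved onto a smooth one by an arbitrarily small isotopy, and, more precisely, that it has a transverse field of 2-planes in the sense of Whitehead. Our main result, Theorem~\ref{thm:main}, proves the first assertion in all dimensions, for homology manifolds and without orientability. The second assertion is false, see Proposition~\ref{prop:screw}.

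No list of vertex stars is needed. We show that every homology sphere of codimension two in the boundary of a cross-polytope is an unknotted PL sphere. For the boundary of a simplex the nearest result is Mani's theorem that $d$-spheres with at most $d+4$ vertices are polytopal \cite{Mani}. We recognize the unknot by its local flatness and the homotopy type of its complement. This criterion, together with a cell-by-cell Alexander trick, was used for pairs-of-pants in \cite{RZ} and \cite{Z}. Here the complement is a subcomplex of a cube, and we control it by cutting the cube in half, one direction at a time. In codimension one such cuts are familiar from the theory of lopsided sets \cite{Lawrence}, \cite{BCDK}. Two cases where the general theorems are not available, the 4-spheres and the 2-knots, are treated by hand.

In the last section we remove both hypotheses from the theorem of \cite{BHV}: every closed smooth submanifold of $\R^n$ is isotopic to a cubical one (Theorem~\ref{thm:lattice}). Thus in codimension two the cubical and the smooth submanifolds are the same up to isotopy. This cannot hold in all codimensions, since every closed PL manifold, for instance Kervaire's non-smoothable one \cite{Kervaire}, is cubical in some $\R^n$, see \cite[\S1.5]{Funar}.

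\section{Vertex links of cubical manifolds}

\subsection{Notations}
We write $\cc^n$ for the decomposition of $\R^n$ into unit cubes with integer vertices. A {\bf cubical $k$-manifold} is a subcomplex $M$ of $\cc^n$ which is an integral homology $k$-manifold, that is $H_*(M,M\setminus x)\cong H_*(\R^k,\R^k\setminus 0)$ for all $x\in M$. By invariance of domain, a closed topological $k$-manifold contained in the $k$-skeleton of $\cc^n$ is a subcomplex. So our definition includes the one of \cite{DHVV}. Ambient isotopies are topological.

The link of a vertex in $\cc^n$ is the boundary complex $O_n\cong S^{n-1}$ of the cross-polytope. Its vertices are $\pm e_1,\dots,\pm e_n$, and its faces are the sets of vertices containing no opposite pair. For $A\subseteq\{1,\dots,n\}$ we let $O_A\cong S^{|A|-1}$ be the subcomplex spanned by the $\pm e_i$, $i\in A$.

A simplicial complex $L$ is a {\bf homology $d$-sphere} if for every face $\tau$, the empty one included, the link $\lk(\tau,L)$ has the integral homology of $S^{d-|\tau|}$. Here $|\tau|$ is the number of vertices of $\tau$. The link of a vertex in a cubical $k$-manifold is a homology $(k-1)$-sphere $L\subset O_n$, and near this vertex the pair $(\R^n,M)$ is the cone over $(O_n,L)$.

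Homology is integral unless we say otherwise, but the Betti numbers $b_j$ and the reduced Betti numbers $\tilde b_j$ are taken mod 2. We write $\searrow$ for a collapse.

\subsection{The dual complex of a link}
A sign vector $s\in\{-1,0,1\}^n$ labels a face of $O_n$ and a face of the cube $I^n=[-1,1]^n$:
$$\tau_s=\{s_ie_i\suchthat s_i\neq0\},\qquad F_s=\{x\in I^n\suchthat x_i=s_i\text{ whenever }s_i\ne0\}.$$
The correspondence $\tau_s\leftrightarrow F_s$ reverses inclusions. The {\bf dual complex} of a subcomplex $L\subseteq O_n$ is
$$Y(L):=\bigcup_{\tau_s\notin L}F_s\ \subseteq\ \partial I^n.$$
The barycentric subdivisions of $O_n$ and $\partial I^n$ are the same complex. In it $L$ and $Y(L)$ are disjoint full subcomplexes which together contain all the vertices. Hence $O_n\setminus L$ deformation retracts to $Y(L)$, and the exterior of $L$ is a regular neighborhood of $Y(L)$.

\begin{lemma}\label{lemma:faces}
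Let $L\subset O_n$ be a homology $(n-3)$-sphere and $Y=Y(L)$. For every face $F$ of $I^n$, either $F\subset Y$, or $Y\cap F$ has the homology of a circle and $H_1(Y\cap F)\to H_1(Y)$ is an isomorphism. In particular $Y$ has the homology of a circle.
\end{lemma}
\begin{proof}
Let $F=F_s$ and $r=\dim F$. If $\tau_s\notin L$, then $F\subset Y$. Otherwise $Y\cap F$ is the dual complex of the homology $(r-3)$-sphere $\lk(\tau_s,L)\subset O_r$, so it has the homology of a circle by Alexander duality. Choose a maximal face $\tau_t$ of $L$ containing $\tau_s$. Then $F_t\subseteq F$ is a square with boundary in $Y$. It is the dual cell of a top simplex of $L$, and also of a top simplex of $\lk(\tau_s,L)$. The fundamental cycle of a homology sphere has coefficient $\pm1$ on every top simplex. So $\partial F_t$ has linking number $\pm1$ with $L$ in $\partial I^n$, and with $\lk(\tau_s,L)$ in $\partial F$ (for $r=2$ it is simply all of $Y\cap F$). Thus it generates both $H_1(Y)$ and $H_1(Y\cap F)$.
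\end{proof}

\subsection{A vertex with no transverse plane}
A 2-plane $\Pi$ is {\bf transverse} to a $k$-manifold $M\subset\R^{k+2}$ at a point $x$ if near $x$ the manifold is the graph of a Lipschitz function on $\Pi^\perp$, see \cite[\S2]{DHVV}. In particular the projection along $\Pi$ is injective on a neighborhood of $x$ in $M$.

\begin{proposition}\label{prop:screw}
For every $k\ge2$ there is a cubical $k$-sphere in $\R^{k+2}$ which has no transverse plane at one of its vertices.
\end{proposition}
\begin{proof}
Let $P\subset\R^3$ be the union of the four unit cubes at the origin which lie in the octants
$$(+,+,+),\quad(-,+,+),\quad(-,-,+),\quad(-,-,-).$$
Each cube meets the union of the preceding ones in a square, so $P$ is a PL ball. Near the origin $\partial P$ contains the half-planes
$$H_1=\{x_3=0,\ x_2\ge0\},\qquad H_2=\{x_1=0,\ x_2\le0\},$$
which meet only at $0$. Let $M$ be the boundary of $P\times[-1,1]^{k-2}\subset\R^{k+1}\subset\R^{k+2}$. Near the origin $M$ contains the $k$-dimensional half-spaces $H_i\times\R^{k-2}$, whose intersection has dimension $k-2$. A linear map to $\R^k$ which is injective on each of them takes them to two half-spaces with $0$ on their boundaries. These meet in a cone of dimension at least $k-1$. So the map is not injective on any neighborhood of $0$ in $M$.
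\end{proof}

For $k=2$ this shows that the transverse field asserted in \cite[Theorem 1]{DHVV} need not exist. The unknottedness of the vertex links shown there is not affected, and neither is the existence of a smoothing.

\section{A smoothing}

\begin{theorem}\label{thm:main}
Every cubical $(n-2)$-manifold $M\subset\R^n$ is a locally flat PL submanifold. If $M$ is compact, then an arbitrarily small ambient isotopy carries it onto a smooth submanifold.
\end{theorem}

The theorem will follow from the unknottedness of all the pairs $(O_n,L)$, where $L$ is a homology sphere of codimension two. There are two things to establish first: that the complement of $L$ is a homotopy circle, and that $L$ itself is a PL sphere.

\subsection{Recognizing spheres and unknots}
A PL sphere pair is {\bf unknotted} if it is PL homeomorphic to the standard one. A PL submanifold is {\bf locally flat} if its link pairs are unknotted, and it suffices to check this at the vertices of a triangulation of the pair.

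We call a finite complex $X$ {\bf perfect} if it can be built from the empty set by elementary expansions and by additions of single simplices, with exactly $b_j(X)$ additions in each dimension $j$. These are the complexes with a perfect mod 2 discrete Morse function \cite{Forman}.

We will use the following known results. Those in dimensions 3 and 4 are often stated in the smooth category, which agrees with the PL one there.

\begin{proposition}\label{prop:facts}
In the PL category the following hold.
\begin{enumerate}
\item \textup{(\cite{Smale}, \cite{MT})} For $d\ne4$ a closed simply connected $d$-manifold with the homology of $S^d$ is a sphere.

\item \textup{(\cite{Papa} for $d=1$; \cite{Wall65}, \cite{Shaneson} for $d=3$; \cite{Levine}, \cite[Ch.~7]{RS} for $d\ge4$)} For $d\ne 2$ a locally flat $d$-sphere in $S^{d+2}$ whose complement is homotopy equivalent to a circle is unknotted.

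\item \textup{(\cite{Forman}, \cite[Ch.~3 and 6]{RS})} A perfect complex $X$ is homotopy equivalent to a CW complex with $b_j(X)$ cells of dimension $j$. A regular neighborhood of $X$ in a closed manifold has a handle decomposition with $b_j(X)$ handles of index $j$.

\item \textup{(\cite{Gluck}, \cite{LP})} Every homeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$.

\item \textup{(\cite{Gabai})} If surgery on a knot in $S^3$ gives $S^1\times S^2$, then the knot is trivial and the framing is zero.

\item \textup{(\cite{Wall67}, with \cite[\S7]{LR} and \cite[Part I]{HM})} A closed locally flat submanifold of codimension two has a normal vector bundle. If the ambient manifold is smooth, then the submanifold can be moved onto a smooth one by an arbitrarily small ambient isotopy.
\end{enumerate}
\end{proposition}

\subsection{Proof of the main theorem}
Fix $n\ge3$ and a homology sphere $L\subset O_n$ of dimension $d=n-3$, and put $Y=Y(L)$. A {\bf slice} of $Y$ is a set
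$$Y\cap(P_1\times\dots\times P_n),\quad\text{where each $P_i$ is one of } [-1,1],\ \{-1\},\ \{0\},\ \{1\}.$$
Suppose that $W$ is a slice with $P_i=[-1,1]$. Let $W_-$, $W_0$, $W_+$ be the slices obtained by replacing $P_i$ with $\{-1\}$, $\{0\}$, $\{1\}$. Since $Y$ is a subcomplex of the cube, together with any point with $|x_i|<1$ it contains the whole segment through this point in the $i$-th direction. Therefore $W$ is a double mapping cylinder:
\begin{equation}\label{eq:cylinder}
W=W_-\cup(W_0\times[-1,1])\cup W_+,\qquad W_0\times\{\pm1\}\subseteq W_\pm.
\end{equation}
We will use this decomposition twice, first to pass from $W$ and $W_\pm$ to $W_0$, and then to pass from $W_0$ and $W_\pm$ to $W$.

\begin{lemma}\label{lemma:slices}
Let $Z$ be a slice of $Y$, and let $G$ be $\Z$ or $\Z/p$. Then $H_j(Z;G)=0$ for $j\ge2$, and the map $H_1(Z;G)\to H_1(Y;G)$ is injective.
\end{lemma}
\begin{proof}
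We use induction on the number of factors $P_i=\{0\}$. If there are none, the claim follows from Lemma~\ref{lemma:faces}. Otherwise $Z=W_0$ in a decomposition \eqref{eq:cylinder}, and the claim is known for $W$ and $W_\pm$. Consider the Mayer--Vietoris sequence
$$H_{j+1}(W;G)\to H_j(Z;G)\to H_j(W_-;G)\oplus H_j(W_+;G).$$
For $j\ge1$ the left term vanishes. For $j\ge2$ so does the right term, and hence the middle one. Now let $\alpha\in H_1(Z;G)$ map to zero in $H_1(Y;G)$. The maps $Z\to W_\pm\subset Y$ are homotopic in $Y$ to the inclusion of $Z$. So the images of $\alpha$ in $H_1(W_\pm;G)$ also map to zero in $H_1(Y;G)$, and they vanish by induction. Thus $\alpha=0$.
\end{proof}

\begin{lemma}\label{lemma:complement}
The complement $O_n\setminus L$ is homotopy equivalent to a circle.
\end{lemma}
\begin{proof}
We claim that every component of every slice is either contractible or homotopy equivalent to a circle. Note what Lemma~\ref{lemma:slices} says about a slice with this property. At most one of its components is a circle. The class of this circle in $H_1(Y)\cong\Z$ is non-zero modulo every prime, so it is a generator.

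We prove the claim by induction on the number of factors $P_i=[-1,1]$. If there are none, the slice is empty or a point. Otherwise write the slice $W$ as in \eqref{eq:cylinder}, with the claim known for $W_0$ and $W_\pm$. Suppose that $W_0$ has a circle component. Its class generates $H_1(Y)$, so it maps to the circle components of $W_-$ and $W_+$, and both maps have degree $\pm1$. The part of $W$ formed by these three components is then homotopy equivalent to an annulus. Every contractible component of $W_0$ contributes an arc to the double mapping cylinder. Thus, whether or not $W_0$ has a circle component, $W$ is homotopy equivalent to a graph. This graph has at most one cycle by Lemma~\ref{lemma:slices}, which proves the claim.

Finally, $Y$ is itself a slice, it has the homology of a circle, and it is a deformation retract of $O_n\setminus L$.
\end{proof}

To identify $L$ we will split it into two induced subcomplexes, one of them small, as in \cite{BD}. The small one is controlled by the next lemma.

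\begin{lemma}\label{lemma:perfect}
Every subcomplex $X$ of $O_4$ is perfect.
\end{lemma}
\begin{proof}
We work mod 2 and use induction on the number of simplices. Let $m=\dim X$. If $H_m(X)\ne0$, remove an $m$-simplex lying in a cycle. This lowers $b_m$ by one and keeps the other Betti numbers. It remains to show that $X$ has a free face when $H_m(X)=0$. This is clear for $m=1$, when $X$ is a forest, and for $m=3$, when the tetrahedra of $X$ form a proper part of the sphere $O_4$.

Let $m=2$, and suppose that no edge lies in exactly one triangle. Take a connected component $X_0$ of the union of the triangles, with $v$ vertices, $e$ edges and $t$ triangles. Since $H_2(X_0)=0$, we have $v-e+t\le1$. For the same reason the boundary of the sum of all its triangles is a non-zero cycle. This cycle consists of $r\ge3$ edges, each lying in at least three triangles. Thus $3t\ge2e+r$, and so
$$e\ge3v-3+r\ge 3v.$$
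But $e\le3v$, because the vertices of $O_4$ have degree 6. Hence we have equality everywhere: the cycle has three edges $ab$, $bc$, $ca$, and each of them lies in exactly three triangles of $X_0$.

The triangle $abc$ is a face of $O_4$. It is not in $X_0$, since otherwise the sum of the other triangles would be a non-zero cycle. Let $\pm w$ be the pair of opposite vertices of $O_4$ not involved in $abc$. The edge $ab$ lies in four triangles of $O_4$, one of which is $abc$. So the other three are in $X_0$, and among them are the two with third vertex $\pm w$. The same holds for $bc$ and $ca$. These six triangles form a 2-cycle in $X_0$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:sphere}
The complex $L$ is a PL sphere.
\end{lemma}
\begin{proof}
We use induction on $d$. For $d\le2$ every homology sphere is a PL sphere, so let $d\ge3$. The vertex links of $L$ are homology spheres of codimension two in $O_{n-1}$. Hence $L$ is a closed PL manifold.

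Split $\{1,\dots,n\}=A\sqcup B$ with $|A|=4$, and put $X=L\cap O_A$ and $X'=L\cap O_B$. These are induced subcomplexes on complementary sets of vertices. So $L\setminus X'$ deformation retracts to $X$, and $L$ is the union of two regular neighborhoods $N(X)$ and $N(X')$ glued along their boundaries. Alexander duality in $L$ gives
\begin{equation}\label{eq:duality}
\tilde b_j(X)=\tilde b_{d-1-j}(X').
\end{equation}
Since $X'\subseteq O_B\cong S^{d-2}$, we see that $X$ is non-empty and connected, and that $b_1(X)\le1$. By Lemma~\ref{lemma:perfect} and Proposition~\ref{prop:facts}(3), the group $\pi_1(X)$ is cyclic. It maps onto $\pi_1(L)$ by general position, as $X'$ has codimension at least two. Since $H_1(L)=0$, the manifold $L$ is simply connected. For $d\neq4$ we conclude by Proposition~\ref{prop:facts}(1).

Let $d=4$, so that $n=7$ and $|B|=3$. Now $X'$ is perfect too, and we will choose $B$ with some care. Let $f_j$ be the number of $j$-simplices of $L$. The Dehn--Sommerville relations give $f_2=4f_1-10f_0+20$. Also $f_0\le14$, and $f_1\le6f_0$ because the vertices of $O_7$ have degree 12. A vertex, an edge and a triangle of $O_7$ lie in $O_B$ for $15$, $5$ and $1$ triples $B$, respectively. Hence
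$$\sum_{|B|=3}\chi(L\cap O_B)=15f_0-5f_1+f_2=5f_0-f_1+20\ge20-f_0>0.$$
So we may assume that $\chi(X')\ge1$. There are three cases. In each of them we read off the handles of $N(X)$ and $N(X')$ from \eqref{eq:duality} and Proposition~\ref{prop:facts}(3).

Suppose that $X'$ is connected and is not all of $O_B$. Then $b_2(X')=0$, and $\chi(X')\ge1$ forces $b_1(X')=0$. So $X'$ and $X$ are both acyclic mod 2, and $L$ is a union of two balls.

Suppose that $X'$ is disconnected. Then $b_3(X)>0$, so $X=O_A$. Thus $N(X')$ consists of two balls, and $N(X)$ has one 0-handle and one 3-handle. Turning the latter upside down, we build $L$ from two 0-handles, one 1-handle and one 4-handle. As $L$ is connected, it is again a union of two balls.

Suppose finally that $X'=O_B$. Then $N(X')$ is a ball with one 2-handle. Also $N(X)$ is an orientable manifold with one 0-handle and one 1-handle, so $N(X)\cong S^1\times B^3$. Their common boundary is $S^1\times S^2$, and therefore $N(X')\cong B^2\times S^2$ by Proposition~\ref{prop:facts}(5). By Proposition~\ref{prop:facts}(4) the union is the standard 4-sphere.
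\end{proof}

\begin{proposition}\label{prop:unknotted}
Every homology $(n-3)$-sphere $L\subset O_n$ is an unknotted PL sphere.
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=3$ there is nothing to prove. In general $L$ is a PL sphere by Lemma~\ref{lemma:sphere}. It is locally flat, since the link pair at a vertex $v$ is $(O_{n-1},\lk(v,L))$. For $n\ne5$ the statement now follows from Lemma~\ref{lemma:complement} and Proposition~\ref{prop:facts}(2).

Let $n=5$, so that $L$ is a 2-sphere in $S^4$. We may assume that $e=e_5$ is a vertex of $L$. Put $Q=L\cap O_4$ and $K=\lk(-e,L)$. If $-e\notin L$, we let $K$ be the void complex, which has no faces at all and has dual complex $I^4$. In the decomposition \eqref{eq:cylinder} of $Y$ along the fifth direction we have
$$Y_-=Y(K),\qquad Y_0=Y(Q),\qquad Y_+=Y(\lk(e,L)).$$

The simplices of $L$ not containing $e$ form a disk $D$, which is the union of $Q$ and the closed star of $-e$. A triangulated disk collapses onto any contractible subcomplex $C$. Indeed, while triangles outside $C$ remain, the mod 2 boundary of their sum is not contained in $C$, and this supplies a free edge; after that only trees attached to $C$ are left. If $-e\in L$, we collapse $D$ onto the star of $-e$, which gives $Q\searrow K$. If $-e\notin L$, we collapse $Q=D$ to a vertex, and pair this vertex with the empty face. In both cases the faces of $Q$ not in $K$ are removed in pairs $\tau_s\subset\tau_t$. Read backwards, the pairs $F_s\supset F_t$ form a collapse $Y(K)\searrow Y(Q)$. Thus
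$$Y\ \searrow\ (Y_0\times[-1,1])\cup Y_+\ \searrow\ Y_+.$$

It follows that the exterior of $L$ is a regular neighborhood of $Y_+$ in $\partial I^5$. Now $Y_+$ lies in the boundary of a facet of $I^5$, which is a bicollared 3-sphere. Its regular neighborhood in this 3-sphere is the exterior of the unknotted circle $\lk(e,L)$, that is, a solid torus. So the exterior of $L$ is $S^1\times B^2\times[-1,1]\cong S^1\times B^3$. The normal bundle of $L$, which exists by Proposition~\ref{prop:facts}(6), has Euler number zero. Therefore $(O_5,L)$ is obtained by gluing $S^1\times B^3$ to $(B^2\times S^2,\,0\times S^2)$. By Proposition~\ref{prop:facts}(4) the result does not depend on the gluing, so it is the standard pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $n\ge3$. Every point of $M$ lies in the open star of a vertex of $M$. There the pair $(\R^n,M)$ is an open subset of the cone over $(O_n,L)$, where $L$ is the link of the vertex. By Proposition~\ref{prop:unknotted} this cone is PL homeomorphic to $(\R^n,\R^{n-2})$. So $M$ is a locally flat PL submanifold, and Proposition~\ref{prop:facts}(6) provides the smoothing.
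\end{proof}

Proposition~\ref{prop:unknotted} also shows that every centrally symmetric homology $d$-sphere with at most $2d+6$ vertices is a PL sphere, since such a complex embeds in $O_{d+3}$.

\section{An isotopy into the lattice}

\begin{theorem}\label{thm:lattice}
Let $M\subset\R^n$ be a closed smooth submanifold of codimension $q\ge1$, and let $\varepsilon>0$. For all sufficiently large $\lambda$, an ambient isotopy moving points by less than $\varepsilon$ carries $M$ onto a locally flat PL submanifold which is a subcomplex of $\lambda^{-1}\cc^n$. In particular $M$ is ambient isotopic to a cubical manifold.
\end{theorem}

One would like to put $M$ in good position with respect to a fine cubic lattice and then replace it by a union of dual cubes, as Funar does in large codimension in \cite[\S3.2]{Funar}. However, cubes do not stay convex when their vertices are perturbed. So we work with a triangulation instead, following Whitney \cite[Ch.~IV]{Whitney}, see also \cite{BKW}, and we show that the dual cells of this triangulation can be built from unit cubes.

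\subsection{Dual cells made of cubes}
Put $N=n+1$, and let $T$ be the barycentric subdivision of $N\cdot2\cc^n$, the lattice of cubes of side $2N$. The simplices of $T$ are the faces of the images of
$$\Delta=\{0\le t_1\le\dots\le t_n\le N\}$$
under the group $\Gamma$ generated by the reflections in the facets of $\Delta$. The quotient map $\R^n\to\Delta$ sends $x$ to the numbers $\dist(x_j,2N\Z)$ arranged in increasing order. We write $\sigma^*$ for the barycentric dual cell of a simplex $\sigma\in T$.

\begin{lemma}\label{lemma:bricks}
There is a PL homeomorphism $h$ of $\R^n$ which preserves every simplex of $T$ and takes every dual cell $\sigma^*$ to a subcomplex of $\cc^n$.
\end{lemma}
\begin{proof}
Put $t_0=0$ and $t_{n+1}=N$. For $0\le m\le n$ let $v_m$ be the vertex of $\Delta$ opposite to the facet $t_m=t_{m+1}$. For $S\subseteq\{0,\dots,n\}$ let $\Delta_S$ be the face spanned by the $v_m$, $m\in S$. Define
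$$B_m:=\{t\in\Delta\suchthat t_m\le m,\text{ and }t_i\ge i\text{ for all }i>m\}.$$
These sets cover $\Delta$: take the largest $m\le n$ with $t_m\le m$. Also $B_m$ misses the facet opposite to $v_m$. For $\emptyset\ne J\subseteq S$ put $C_{JS}=\Delta_S\cap\bigcap_{m\in J}B_m$.

Let $S=\{s_0<\dots<s_r\}$ and $\min J=s_a$. On $\Delta_S$ we use the coordinates $y_b=t_{s_b}$, which satisfy
$$0=y_0\le y_1\le\dots\le y_r\le N.$$
A point of $\Delta_S$ lies in $B_{s_b}$ if and only if $y_b\le s_b$ and $y_c\ge s_c$ for all $c>b$. So $C_{JS}$ is the convex polytope in $\Delta_S$ given by
\begin{itemize}
\item $y_b=s_b$ for $b>a$ with $s_b\in J$;
\item $y_b\ge s_b$ for $b>a$ with $s_b\notin J$;
\item $y_a\le s_a$, if $a\ge1$.
\end{itemize}
All these inequalities, and those of $\Delta_S$, are strict at the point with $y_b=s_b-\frac12$ for $1\le b\le a$, and $y_b=s_b+\frac12$ for $b>a$, $s_b\notin J$. Hence $\dim C_{JS}=|S|-|J|$. An inequality of $\Delta_S$ is tight exactly on a smaller face. An inequality $y_b\ge s_b$ is tight exactly on $B_{s_b}$. The inequality $y_a\le s_a$ is tight exactly on the union of the $B_{s_b}$ with $b<a$. Thus the relative interiors of the $C_{JS}$ partition $\Delta$, and the boundary of $C_{JS}$ is the union of the other $C_{J'S'}$ with $J\subseteq J'\subseteq S'\subseteq S$.

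The convex cells $\Delta_S\cap\Delta_J^*$ have the same dimensions and the same incidences. Coning from interior points, by induction on the dimension, we get a PL homeomorphism of $\Delta$ which takes $\Delta_S\cap\Delta_J^*$ to $C_{JS}$. It preserves the faces of $\Delta$, so it extends to a $\Gamma$-equivariant homeomorphism $h$ of $\R^n$.

The set $\Gamma B_m$ consists of those $x$ for which at least $m$ of the numbers $\dist(x_j,2N\Z)$ are $\le m$, and at least $n-i+1$ of them are $\ge i$ for each $m<i\le n$. Each single inequality defines a subcomplex of $\cc^n$, so $\Gamma B_m$ is a subcomplex too. Two vertices in the orbit $\Gamma v_m$ are never adjacent, so their dual cells are disjoint. Hence the sets $h(v^*)$, $v\in\Gamma v_m$, are the connected components of $\Gamma B_m$, and they are subcomplexes. Finally, $\sigma^*$ is the intersection of the $v^*$ over the vertices $v$ of $\sigma$.
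\end{proof}

\subsection{Proof of the theorem}
Choose $0<\rho\le1$ so small that any displacement of the vertices of $T$ by at most $\rho$, extended linearly, is a $\frac12$-Lipschitz map $u$. Then $x\mapsto x+tu(x)$ is an isotopy, which takes $T$ to a triangulation $T'$. We call $T'$ a {\bf perturbation} of $T$. Let $\ell\ge1$ bound the diameters of the simplices of all perturbations.

For $x\in M$ let $f_x\colon\R^n\to\R^q$ be the orthogonal projection along the tangent plane of $M$ at $x$, with $f_x(x)=0$. We say that $M$ is {\bf $\eta$-flat} if for every $x\in M$ the following holds in the ball of radius $5\ell$ about $x$:
\begin{itemize}
\item $M$ is the zero set of a smooth map $g_x$ which is $\eta$-close to $f_x$ in the $C^1$ norm;
\item the functions $\dist(\cdot,M)$ and $|f_x|$ differ by at most $\eta$.
\end{itemize}
For any $\eta>0$, a closed smooth submanifold becomes $\eta$-flat after every sufficiently large dilation. The next lemma is Whitney's, and we include the short proof.

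\begin{lemma}\label{lemma:general}
There is $\delta>0$, depending only on $n$ and $q$, with the following property. If $M$ is $\eta$-flat and $\eta\le\delta/2$, then for some perturbation $T'$ the $(q-1)$-skeleton of $T'$ is at distance at least $\delta$ from $M$.
\end{lemma}
\begin{proof}
Let $\kappa$ bound the number of simplices at a vertex of $T$. By comparing volumes, there is $0<c<1$ such that the $c$-neighborhoods of $\kappa$ hyperplanes never cover a ball of radius $\rho$. Put $\theta=c/(2c+2\ell)$ and $\delta=\theta^q$. We place the vertices one at a time, keeping each completed simplex of dimension $j\le q-1$ at distance at least $\theta^{j+1}$ from $M$.

Vertices at distance more than $3\ell$ from $M$ stay where they are, and all simplices containing them are far enough from $M$. For any other vertex $v$, choose $x\in M$ within $3\ell$ of $v$, and let $f=f_x$. The simplices of dimension $j\le q-1$ completed by $v$ have the form $\tau*v$, where $\tau$ has $j$ vertices, all of them already placed. The linear span of $f(\tau)$ is a proper subspace of $\R^q$. So we can move $v$ by at most $\rho$ to a point $v'$ such that $f(v')$ is at distance at least $c$ from all these spans.

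For $j=0$ we get $\dist(v',M)\ge c-\eta\ge\theta$. For $j\ge1$ let $y=(1-t)z+tv'$ with $z\in\tau$. Then $|f(y)|\ge tc$ and $|f(y)|\ge|f(z)|-t\ell$, whence $|f(y)|\ge2\theta|f(z)|$. Thus
$$\dist(y,M)\ge2\theta(\theta^j-\eta)-\eta\ge2\theta^{j+1}-2\eta\ge\theta^{j+1}.\qedhere$$
\end{proof}

\begin{lemma}\label{lemma:cone}
Let $T'$ be as in Lemma~\ref{lemma:general}, with $\eta$ sufficiently small in terms of $n$ and $q$. If a simplex $\sigma\in T'$ meets $M$, then there is a homeomorphism of $\sigma$ which preserves all its faces and takes $M\cap\sigma$ to $A\cap\sigma$, where $A$ is an affine subspace meeting the interior of $\sigma$.
\end{lemma}
\begin{proof}
Take $x\in M\cap\sigma$, and identify $\sigma$ affinely with a standard simplex $\Sigma$. Then $f_x$ belongs to the compact set $\mathcal F$ of affine maps $f\colon\Sigma\to\R^q$ with $|f|\le\ell$ everywhere and $|f|\ge\delta/2$ on the $(q-1)$-skeleton. The $C^1$ distance from $g_x$ to $f_x$ on $\Sigma$ is at most a constant times $\eta$.

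A map $f\in\mathcal F$ has rank $q$ on every face which meets $f^{-1}(0)$. Otherwise, by Carath\'eodory's theorem, it would vanish somewhere on the $(q-1)$-skeleton. In other words, $0$ is a regular value of $f$ on every face. It also follows that $0$ is not on the boundary of $f(\Sigma)$, so $f^{-1}(0)$ is either empty or meets the interior of $\Sigma$.

If $g$ is sufficiently $C^1$-close to $f$, then $0$ is a regular value of each $g_t=(1-t)f+tg$ on every face. Since $\mathcal F$ is compact, the required closeness can be taken uniform in $f$. We apply this to $f=f_x$ and $g=g_x$. Near any zero of $g_t$ we can solve the equation $dg_t(\xi_t)=-\partial_tg_t$ by a time-dependent vector field parallel to the open face containing this zero. A partition of unity gives a field which is tangent to all faces and solves the equation near all the zeros. Its flow preserves the faces and takes $f^{-1}(0)$ to $g^{-1}(0)=M\cap\sigma$.
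\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Dilate $M$ by a factor $\lambda$ so large that Lemmas~\ref{lemma:general} and~\ref{lemma:cone} apply. Let $U$ be the set of simplices of $T'$ which meet $M$, and let $K$ be the union of their dual cells in $T'$. A simplex outside $U$ misses both $M$ and $K$. For $\sigma\in U$ the pair $(\sigma,K\cap\sigma)$ is the cone over $(\partial\sigma,K\cap\partial\sigma)$. By Lemma~\ref{lemma:cone} and convexity, the pair $(\sigma,M\cap\sigma)$ is also homeomorphic, relative to $\partial\sigma$, to the cone over its boundary pair.

Start with the identity on the simplices outside $U$, and extend it by coning over the simplices of $U$ in the order of increasing dimension. We obtain a homeomorphism of $\R^n$ which preserves each simplex of $T'$ and takes $M$ to $K$. Next, undoing the perturbation takes $K$ to a union of dual cells of $T$. The homeomorphism $h$ of Lemma~\ref{lemma:bricks} takes this union to a subcomplex of $\cc^n$.

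A homeomorphism which preserves every simplex of a triangulation is isotopic to the identity through such homeomorphisms, by the Alexander trick applied skeleton by skeleton. So the composition of our three maps is realized by an ambient isotopy, which moves points by at most $2\ell+1$. After scaling back this bound becomes $(2\ell+1)/\lambda$, which is less than $\varepsilon$ for large $\lambda$.

The last two maps are PL, so it remains to see that $K$ is a locally flat PL submanifold. Let $\sigma\in U$, and let $A$ be as in Lemma~\ref{lemma:cone}. Then $A$ meets exactly the faces of $\sigma$ which belong to $U$, and it meets their interiors. Choosing the points of the derived subdivision on $A$ identifies $(\partial\sigma,K\cap\partial\sigma)$ with the unknotted pair $(\partial\sigma,A\cap\partial\sigma)$. The link pair of $(\R^n,K)$ at the barycenter of $\sigma$ is the join of this pair with the sphere $\partial\sigma^*$, so it is unknotted too. These barycenters are all the vertices of $K$.
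\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:lattice}, together with Proposition~\ref{prop:facts}(6), describe the cubical manifolds of codimension two completely.

\begin{corollary}
For a closed topological $(n-2)$-manifold $M\subset\R^n$ the following are equivalent:
\begin{enumerate}
\item $M$ is ambient isotopic to a cubical manifold;
\item $M$ is ambient isotopic to a locally flat PL submanifold;
\item $M$ is ambient isotopic to a smooth submanifold.
\end{enumerate}
\end{corollary}

In higher codimension, Theorem~\ref{thm:lattice} and Whitney's embedding theorem show that every closed smooth $k$-manifold is homeomorphic to a subcomplex of $\cc^{2k}$. We do not know whether every closed PL submanifold of $\R^n$ of codimension at least three is isotopic to a cubical one.

\end{document}
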